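\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=30mm]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rems}[defn]{Remarks}
\numberwithin{equation}{section}

\newcommand{\en}{E$_0$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Poisson flows on injective factors]{Poisson flows and the classification of \en-semigroups on injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
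\subjclass[2020]{Primary 46L55; Secondary 46L40, 46L53, 03E15}
\keywords{\en-semigroup, cocycle conjugacy, hyperfinite II$_1$ factor, Poisson algebra, canonical extension}

\begin{document}

\begin{abstract}
On every McDuff factor, and hence on every injective factor not of type I, we embed the conjugacy problem for measure preserving flows into the cocycle conjugacy problem for \en-semigroups. Cocycle conjugacy is therefore neither Borel nor classifiable by countable structures. In particular the hyperfinite II$_1$ factor carries uncountably many classes. We also construct canonically extendable \en-semigroups on II$_1$ factors, and classify all those on the hyperfinite II$_1$ factor whose extension is of type I. They are cocycle conjugate to Poisson flows, and the complete invariant is a properly infinite injective von Neumann algebra with a trace.
\end{abstract}

\maketitle

\section{Introduction}

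An \en-semigroup is a continuous one-parameter semigroup of unital endomorphisms of a von Neumann algebra. Powers \cite{Po} began the study of such semigroups on factors of types I and II$_1$, and the basic problem is to classify them up to cocycle conjugacy. On a type I factor the simplest class is fully understood. By Arveson's theorem, a type I \en-semigroup is cocycle conjugate to exactly one CCR flow \cite{Ar}.

Much less is known on the hyperfinite II$_1$ factor $\hyp$. Alevras \cite{Al} computed the Powers index of the Clifford flows, and Margetts and Srinivasan \cite{MS1} proved that Clifford flows of different ranks are not cocycle conjugate. Further countable families appear in \cite{BM}. To our knowledge only countably many classes on $\hyp$ have been distinguished. None of these examples is canonically extendable, and the existence of an extendable \en-semigroup on a II$_1$ factor is posed as an open problem in \cite{MS1} and \cite{MS2}.

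For infinite factors, Margetts and Srinivasan \cite{MS2} found uncountably many classes on the injective factors of type II$_\infty$ and III$_\lambda$, $0<\lambda\le1$. They classified their quasi-free CCR flows $\alpha^{(R)}$ by the unitary equivalence class of the operator $R$. CAR flows of different ranks were separated in \cite{MS3}. Bikram and Markiewicz \cite{BM} divided extendable semigroups into types EI, EII and EIII according to the type of the extension, and realised each type on every properly infinite factor.

We prove two main results. The first is Theorem \ref{wild}. \emph{On any McDuff factor, measure preserving flows give rise to \en-semigroups which are cocycle conjugate exactly when the flows are conjugate.} So cocycle conjugacy is not Borel, and countable structures cannot serve as complete invariants. This covers all injective factors not of type I, including the types II$_1$ and III$_0$ which \cite{MS2} does not treat.

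The second is Theorem \ref{classification}, an analogue for $\hyp$ of Arveson's theorem. \emph{Cocycle conjugacy classes of \en-semigroups of type EI on $\hyp$ correspond bijectively to isomorphism classes of pairs $(N,\tau)$, where $N$ is a nonzero properly infinite injective von Neumann algebra and $\tau$ is a faithful normal semifinite trace.} In particular the extendability problem has a positive answer.

Our examples come from the Poisson algebras of Chen and Junge \cite{CJ}. The Fock space description of these algebras, and their factoriality for algebras of the form $N\ot B(\ell^2)$, are due to them. We reprove what we need in the tracial case. The invariant we use is the semiflow of \cite{MS1}.

The paper is arranged as follows. Section 2 contains definitions and standard facts. In Section 3 we study Poisson algebras and recognise which isomorphisms between them come from the underlying algebras. In Section 4 we define two families of Poisson flows on II$_1$ factors and classify each.

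In Section 5 we pass to McDuff factors. There we also extend the classification of \cite{MS2} to tensor products of the $\alpha^{(R)}$ with Poisson flows.

In Section 6 we show that the local algebras of any semigroup of type EI on a II$_1$ factor are those of a Poisson flow. In Section 7 a Rohlin type argument turns this into a cocycle conjugacy when the factor is $\hyp$.

\section{Preliminaries}

{\bf Notations:} Hilbert spaces are separable and von Neumann algebras have separable predual, except for ultrapowers. Inner products are conjugate linear in the first variable. The right shift on $L^2(\R_+,\kk)$ is $T_t$.

If $M$ has a given faithful normal tracial state $\tr$, then $\Omega\in L^2(M)$ is the trace vector and $J$ is the modular conjugation. Vectors of $L^2(M)$ are regarded as operators affiliated with $M$. For a von Neumann subalgebra $B$ we write $E_B$ for the trace preserving expectation. Recall that $L^2(B)=L^2(M)$ forces $B=M$. The $\|\cdot\|_2$-distance from $x$ to a set $S$ is $d(x,S)$.

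\begin{defn}
An \en-semigroup on a factor $M$ is a pointwise $\sigma$-weakly continuous semigroup $(\alpha_t)_{t\ge0}$ of normal unital $*$-endomorphisms, with $\alpha_0=\mathrm{id}$ and $\alpha_t(M)\ne M$ for $t>0$. It is pure if $\bigcap_t\alpha_t(M)=\C$.

A cocycle is a strongly continuous family of unitaries in $M$ with $u_{s+t}=u_s\alpha_s(u_t)$. A semigroup is cocycle conjugate to $\alpha$ if it is conjugate to $(\Ad u_t\circ\alpha_t)$ for some cocycle $u$.

We put $\A_\alpha(t)=\alpha_t(M)'\cap M$ and $M_\alpha=\bigvee_t\A_\alpha(t)$. A gauge cocycle is a cocycle $w$ with $w_t\in\A_\alpha(t)$ for all $t$.
\end{defn}

The local algebras $\A_\alpha(t)$ increase with $t$, and $\alpha_s(\A_\alpha(t))\subseteq\A_\alpha(s+t)$. An \emph{isomorphism of semiflows} from $\alpha$ to $\beta$ is a family of $*$-isomorphisms $\phi_t:\A_\alpha(t)\to\A_\beta(t)$ such that $\phi_{s+t}$ extends $\phi_s$ and $\phi_{s+t}\circ\alpha_s=\beta_s\circ\phi_t$. We usually omit the subscript. Such a $\phi$ clearly maps the gauge cocycles of $\alpha$ onto those of $\beta$. The next lemma goes back to \cite[Section 9]{MS1}.

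\begin{lem}\label{semiflow}
{\rm(i)} Cocycle conjugate \en-semigroups have isomorphic semiflows.

{\rm(ii)} Suppose $\alpha,\beta$ act on II$_1$ factors $M,M_1$ and their local algebras are factors. Then an isomorphism of semiflows extends to an isomorphism $M_\alpha\to (M_1)_\beta$ intertwining $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
If $\beta_t=\Ad u_t\circ\alpha_t$, take $\phi_t=\Ad u_t$. Both conditions follow from $u_{s+t}=u_s\alpha_s(u_t)$. In (ii) each $\phi_t$ preserves the trace, so the family extends to the weak closure.
\end{proof}

On the symmetric Fock space $\Gamma_s(K)$ we have the exponential vectors $\varepsilon(f)$, the vacuum $\Omega=\varepsilon(0)$ and the Weyl operators $W(f)$. They satisfy
$$W(f)\Omega=e^{-\|f\|^2/2}\varepsilon(f),\qquad W(f)W(g)=e^{-i\im\ip fg}W(f+g).$$
The second quantisation $V\mapsto\Gamma(V)$ is weakly continuous on contractions, and $\Gamma(V)W(f)\Gamma(V)^*=W(Vf)$ for unitary $V$.

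Write $\Gamma=\Gamma_s(L^2(\R_+,\kk))$ and $\Gamma_t=\Gamma_s(L^2((0,t),\kk))$. The shift identifies $\Gamma$ with $\Gamma_t\ot\Gamma$, and the CCR flow on $B(\Gamma)$ is $\theta_t(x)=1\ot x$. We use two results from \cite{Ar}.
\begin{itemize}
\item[(A1)] A nontrivial type I product system is isomorphic to $(\Gamma_t)_{t>0}$ for some $\kk\neq0$. The isomorphism can be chosen to send a given normalised unit to the vacuum.
\item[(A2)] The gauge cocycles of $\theta$ are the families $e^{i\lambda t}U_t(\xi,V)$, where $\lambda\in\R$, $\xi\in\kk$, $V$ is a unitary on $\kk$, and
$$U_t(\xi,V)=W(1_{(0,t)}\ot\xi)\,\Gamma(1_{(0,t)}\ot V+1_{(t,\infty)}\ot1).$$
\end{itemize}

\begin{defn}[\cite{BISS,BM,MS2}]
An \en-semigroup $\alpha$ on a factor $M$ in standard form is canonically extendable if some \en-semigroup on $B(L^2(M))$ agrees with $\alpha$ on $M$ and sends $JxJ$ to $J\alpha_t(x)J$ for $x\in M$. If this extension is of type I, then $\alpha$ is of type EI.
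\end{defn}

Both properties are invariant under cocycle conjugacy \cite{BM}. The following is known \cite{BISS,MS1}, and we recall the proof.

\begin{lem}\label{split}
Let $\alpha$ be canonically extendable on a II$_1$ factor $M$. Then $M=\A_\alpha(t)\ot\alpha_t(M)$. The product system of the extension is $(L^2(\A_\alpha(t)))_{t>0}$, with product $a\Omega\ot b\Omega\mapsto a\alpha_s(b)\Omega$.
\end{lem}

\begin{proof}
The fibre $H_t$ consists of the operators $X$ with $Xx=\alpha_t(x)X$ and $XJxJ=J\alpha_t(x)JX$ for $x\in M$. For such $X$ we have $\|X\|=\|X\Omega\|$. The vector $X\Omega$ is $\alpha_t(M)$-central, so it lies in $L^2(\A_\alpha(t))$. Conversely, if $S_tx\Omega=\alpha_t(x)\Omega$ and $a\in\A_\alpha(t)$, then $aS_t\in H_t$. So $X\mapsto X\Omega$ gives the stated identification.

Since $H_tL^2(M)$ is total, $\A_\alpha(t)$ and $\alpha_t(M)$ generate $M$. They commute, and they are independent for the trace because $\alpha_t(M)$ is a factor.
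\end{proof}

\section{Poisson algebras}

Let $L\ne0$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, acting on $L^2(L)$ from the left. Let $G(L)$ be the group of unitaries $u\in L$ with $u-1\in L^2(L)$. It contains $1-2p$ for each projection $p$ of finite trace. Hence it generates $L$, and the vectors $u-1$ are total in $L^2(L)$.

On $\Gamma_s(L^2(L))$ put $\Lambda(u)=W(u-1)\Gamma(u)$. This is the usual Fock realisation of a compensated Poisson process (see \cite{Pa}). The Weyl relations give
\begin{equation}\label{rel}
\Lambda(u)\Lambda(v)=e^{i\im\tau((u-1)(v-1))}\Lambda(uv),\qquad \Lambda(u)\Omega=e^{-\|u-1\|_2^2/2}\,\varepsilon(u-1).
\end{equation}
In particular $\Lambda(u)^*=\Lambda(u^*)$. The \emph{Poisson algebra} is $P(L)=\{\Lambda(u):u\in G(L)\}''$.

\begin{lem}[cf.\ \cite{CJ}]\label{basic}
{\rm(i)} $\Omega$ is a cyclic trace vector for $P(L)$. Thus $L^2(P(L))=\Gamma_s(L^2(L))$, and $J$ is the second quantisation of $x\mapsto x^*$.

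{\rm(ii)} A trace preserving normal embedding $\sigma:L_0\to L$, not necessarily unital, induces a trace preserving embedding $P(\sigma):P(L_0)\to P(L)$. It sends $\Lambda(u)$ to $\Lambda(1+\sigma(u-1))$, and it acts on $L^2$ as $\Gamma(\sigma)$.

{\rm(iii)} $P(L)$ is injective if and only if $L$ is.
\end{lem}

\begin{proof}
(i) By \eqref{rel}, $\ip{\Omega}{\Lambda(u)\Lambda(v)\Omega}$ is symmetric in $u$ and $v$. Let $e$ be a projection of finite trace, and suppose $\zeta\perp\varepsilon(e^{ix}-1)$ for all self-adjoint $x\in eLe$. By analytic continuation this holds for all $x\in eLe$. So the holomorphic function $y\mapsto\ip{\zeta}{\varepsilon(y)}$ on $eLe$ vanishes near $0$, and hence everywhere. The union of these corners is dense in $L^2(L)$, so $\Omega$ is cyclic. The formula for $J$ follows from $\Lambda(u)^*=\Lambda(u^*)$.

(ii) The homomorphism $u\mapsto1+\sigma(u-1)$ preserves both scalars in \eqref{rel}.

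(iii) Regard $P(eLe)$ as a subalgebra of $P(L)$ by (ii). By the proof of (i), these subalgebras, for $\tau(e)<\infty$, form a directed family generating $P(L)$.

Fix such an $e$. By \eqref{rel}, $u\mapsto e^{i\im\tau(u-e)}\Lambda(u)$ is a representation of the unitary group of $eLe$, with trace $e^{\tau(u-e)}$. The same is true of $u\mapsto\bigoplus_nu^{\ot n}$ in the algebra $\bigoplus_{n\geq0}(eLe)^{\ot n}$ with the tracial state $e^{-\tau(e)}\sum_n\tau^{\ot n}/n!$. So $P(eLe)$ embeds in this finite algebra, and it maps normally onto the summand $eLe$. Hence $P(eLe)$ is injective if and only if $eLe$ is. Now let $e$ increase to $1$.
\end{proof}

If $ef=0$, then \eqref{rel} shows that $P(eLe)$ and $P(fLf)$ commute and are independent for the trace.

\begin{lem}\label{commutant}
If $e\in L$ is a properly infinite projection and $e^\perp=1-e$, then
$$P(eLe)'\cap P(L)=P(e^\perp Le^\perp),$$
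where $P(0)=\C$. Moreover $P(L)$ is a factor if and only if $L$ is properly infinite, and it is then of type II$_1$.
\end{lem}

\begin{proof}
Choose projections $f_k\uparrow e$ of finite trace. Each $f_k$ is equivalent to some $f_k'\le e-f_k$. Let $u_k$ be a symmetry which exchanges $f_k$ and $f_k'$ and equals $1$ on $1-f_k-f_k'$.

On $L^2(L)$ the operator $\Ad u_k$ fixes $e^\perp L^2(L)e^\perp$ pointwise. If $\xi=f_j\xi$ and $k\ge j$, then $u_k\xi u_k=f_k'u_k\xi u_k$, which tends to $0$ weakly. The same holds if $\xi=\xi f_j$. So $\Ad u_k$ converges weakly to the projection $q:\xi\mapsto e^\perp\xi e^\perp$.

Now $\Lambda(u)J\Lambda(u)J=\Gamma(\Ad u)$. So if $x\in P(L)$ commutes with $P(eLe)$, then $x\Omega$ is fixed by every $\Gamma(\Ad u_k)$, and hence by $\Gamma(q)$. Thus $x\in P(e^\perp Le^\perp)$. The reverse inclusion was noted above.

Taking $e=1$ shows that $P(L)$ is a factor if $L$ is properly infinite. It is finite and infinite dimensional. If $L$ is not properly infinite, it has a central projection $z$ with $0<\tau(z)<\infty$. Then $\Lambda(1-2z)$ is a central unitary with trace $e^{-2\tau(z)}<1$, so it is not a scalar.
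\end{proof}

\begin{prop}\label{chaos}
Let $\phi:P(L)\to P(L')$ be a trace preserving isomorphism. Suppose its unitary extension $\hat\phi$ maps the one-particle space $L^2(L)$ onto $L^2(L')$. Then $\phi=P(\psi)$ for a trace preserving isomorphism $\psi:L\to L'$.
\end{prop}

\begin{proof}
For self-adjoint $x\in L^2(L)$, let $b(x)$ be the self-adjoint operator affiliated with $P(L)$ such that $b(x)\Omega=x$. By \eqref{rel},
$$w_r=e^{i\tau(\sin rx-rx)}\Lambda(e^{irx})\qquad(r\in\R)$$
is a one-parameter unitary group. Since $|\sin y-y|\le y^2$, the phase is $1+O(r^2)$, and so $(w_r\Omega-\Omega)/r\to ix$ as $r\to0$. Therefore $w_r=e^{irb(x)}$.

Every $u\in G(L)$ equals $e^{ix}$ for some self-adjoint $x\in L\cap L^2(L)$. Put $y=\hat\phi x$, a self-adjoint element of $L^2(L')$, and $\tilde u=e^{iy}\in G(L')$. Since $\phi(e^{ib(x)})=e^{ib(y)}$, the unitaries $\phi(\Lambda(u))$ and $\Lambda(\tilde u)$ differ by a scalar. Both have positive trace, so they are equal. By symmetry and \eqref{rel}, $u\mapsto\tilde u$ is a well defined group isomorphism $G(L)\to G(L')$.

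Comparing the vacuum and one-particle components of $\Lambda(u)\Omega$ and $\Lambda(\tilde u)\Omega$ gives $\hat\phi(u-1)=\tilde u-1$. From $u(v-1)=(uv-1)-(u-1)$ we then get $\hat\phi u\hat\phi^*=\tilde u$ on $L^2(L')$. So $\Ad\hat\phi$ is an isomorphism $\psi:L\to L'$ with $\psi(u)=\tilde u$.

For $u=1-2p$ we find $\hat\phi p=\psi(p)$, so $\tau'(\psi(p))=\tau(p)$ whenever $\tau(p)<\infty$. By normality $\tau'\circ\psi=\tau$, and then $\phi=P(\psi)$.
\end{proof}

\section{Poisson flows on II$_1$ factors}

We apply the Poisson construction to two kinds of data. Each consists of an algebra $(L,\tau)$, projections $p_S\in L$ for Borel sets $S\subseteq\R_+$, and a semigroup $\sigma$ of trace preserving non-unital endomorphisms.

\begin{itemize}
\item[(a)] Let $N\ne0$ be properly infinite, with a faithful normal semifinite trace $\tau_N$. Put
$$L=L^\infty(\R_+)\ot N,\qquad\tau=ds\ot\tau_N,\qquad p_S=1_S\ot1,$$
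and let $\sigma_t$ be the right shift.
\item[(b)] Let $\rho$ be a measure preserving flow on a standard probability space $(X,\mu)$, viewed as a continuous action of $\R$ on $L^\infty(X)$. Put
$$L=L^\infty(X)\ot B(L^2(\R_+)),\qquad\tau=\mu\ot\Tr,\qquad p_S=1\ot1_S,$$
and let $\sigma_t=\rho_t\ot\Ad T_t$.
\end{itemize}

\begin{defn}
The Poisson flow is the semigroup $\pi_t=P(\sigma_t)$ on $P=P(L)$. We denote it by $\pi^{(N,\tau_N)}$ in case {\rm(a)} and by $\pi^\rho$ in case {\rm(b)}.
\end{defn}

Write $P_S=P(p_SLp_S)$. In both cases $p_S$ is properly infinite when $S$ has positive measure, and $\pi_t(P_S)=P_{S+t}$.

\begin{prop}\label{flows}
A Poisson flow is a pure \en-semigroup on a II$_1$ factor. Its local algebras are the factors $\A_\pi(t)=P_{(0,t)}$, and they generate $P$.

The flow $\pi^{(N,\tau_N)}$ is of type EI, and it acts on $\hyp$ if and only if $N$ is injective. The flow $\pi^\rho$ acts on $\hyp$ and is not canonically extendable.
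\end{prop}

\begin{proof}
Continuity follows from $\pi_t(x)\Omega=\Gamma(\sigma_t)x\Omega$. The spaces $L^2(P_{(t,\infty)})$ decrease to $\C\Omega$, and the spaces $L^2(P_{(0,t)})$ increase to $L^2(P)$. Lemma \ref{commutant} now gives the first paragraph. The statements about $\hyp$ follow from Lemma \ref{basic}(iii) and Connes' theorem \cite{Co2}.

In case (a), $L^2(P)=\Gamma$ with $\kk=L^2(N)$. In the factorisation $\Gamma=\Gamma_t\ot\Gamma$ we have $\pi_t(\Lambda(u))=1\ot\Lambda(u)$, and $J$ factorises too. So the CCR flow $\theta$ is the canonical extension.

In case (b), the one-particle vectors in $p_{(0,t)}L^2(L)p_{(t,\infty)}$ are orthogonal to $P_{(0,t)}\vee P_{(t,\infty)}$. So Lemma \ref{split} rules out extendability.
\end{proof}

To classify Poisson flows we recover the one-particle space from the local algebras. We do this by counting time variables, in the spirit of Tsirelson's spectral sets \cite{Ts}.

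\begin{thm}\label{rigid}
For two Poisson flows of the same kind, the following are equivalent:
\begin{itemize}
\item[(i)] they are conjugate;
\item[(ii)] they are cocycle conjugate;
\item[(iii)] they have isomorphic semiflows;
\item[(iv)] in case {\rm(a)}, there is a trace preserving isomorphism $N\to N'$; in case {\rm(b)}, the flows $\rho$ and $\rho'$ are conjugate.
\end{itemize}
\end{thm}

\begin{proof}
Only (iii)$\Rightarrow$(iv) needs proof. We mark the second set of data with primes. By Lemma \ref{semiflow} there is an isomorphism $\phi:P\to P'$ which intertwines the flows and maps $P_{(0,t)}$ onto $P'_{(0,t)}$. Hence it maps $P_I$ onto $P'_I$ for every bounded interval $I$. By Lemma \ref{commutant} it also maps $P_{I^c}$ onto $P'_{I^c}$, where $I^c=\R_+\setminus I$.

\emph{Step 1: $\hat\phi$ preserves the one-particle space.} Let $E_I$ be the projection onto $L^2(P_{I^c})$. An $n$-particle vector is a Hilbert space valued function of $\kappa n$ time variables. Here $\kappa=1$ in case (a), and $\kappa=2$ in case (b), where $L^2(L)=L^2(X\times\R_+^2)$. The projection $E_I$ multiplies this function by the indicator of the event that no time variable lies in $I$.

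Let $\mathcal D_m$ be the set of dyadic intervals of length $2^{-m}$. The number of intervals of $\mathcal D_m$ which contain a time variable increases almost everywhere to $\kappa n$. So for a vector $\xi$ with $n$-particle components $\xi_n$,
$$\lim_{m\to\infty}\sum_{I\in\mathcal D_m}\|(1-E_I)\xi\|^2=\kappa\sum_nn\|\xi_n\|^2.$$
The left side is invariant under $\hat\phi$. The one-particle vectors are the $\xi\perp\Omega$ for which the right side equals $\kappa\|\xi\|^2$. This proves the claim.

By Proposition \ref{chaos}, $\phi=P(\psi)$ for a trace preserving isomorphism $\psi:L\to L'$. Restricting to one-particle vectors gives $\psi\sigma_t=\sigma'_t\psi$. In particular $\psi$ sends $q_t=\sigma_t(1)=p_{(t,\infty)}$ to $q_t'$.

\emph{Step 2: recovering the data.} In case (a), the subalgebra $1\ot N$ consists of the $x\in L$ with $\sigma_t(x)=q_tx$ for all $t$. Also $\tau_N(x)=\tau((1-q_1)(1\ot x))$ for $x\in N_+$. So $\psi$ restricts to a trace preserving isomorphism $N\to N'$.

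In case (b), $\psi$ restricts to an isomorphism $\psi_0:L^\infty(X)\to L^\infty(X')$ of the centres. Since $\sigma_t(f\ot1)=(\rho_t(f)\ot1)q_t$, it intertwines $\rho$ and $\rho'$. Let $e\in B(L^2(\R_+))$ have rank one. Then $\psi(1\ot e)$ is an abelian projection with central support $1$, so it is equivalent to $1\ot e$. Hence $\mu'(\psi_0(f))=\tau'(\psi(f\ot e))=\mu(f)$.
\end{proof}

\section{\en-semigroups on McDuff factors}

A factor $M$ is McDuff if $M\cong M\ot\hyp$. Every injective factor not of type I is McDuff (see \cite{Co2} and \cite[Chapter XVIII]{Ta}).

\begin{defn}
Let $\gamma$ be an \en-semigroup, or the identity semigroup, on a factor $Q$. We call $\gamma$ gauge generated if each $\A_\gamma(t)$ is a factor and is generated by the $w_s$, where $s\le t$ and $w$ runs over the gauge cocycles.
\end{defn}

The identity semigroup is gauge generated, since its local algebras are $\C$. The CCR flow $\theta$ is pure and gauge generated.

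The flows $\alpha^{(R)}$ of \cite{MS2} give further examples. Let $R\ge1$ be a bounded operator on $\kk$ with $R-1$ injective. Let $Q_R$ be generated by the Weyl operators $W_R(f)$, $f\in L^2(\R_+,\kk)$, in the GNS representation of the state $W_R(f)\mapsto e^{-\ip f{(1\ot R)f}/2}$. Put $\alpha^{(R)}_t(W_R(f))=W_R(T_tf)$. We use the following facts from \cite[Sections 7 and 8]{MS2}.
\begin{itemize}
\item The state is faithful, and $Q_R$ is an injective factor of type III.
\item Every type III$_\lambda$ with $0<\lambda\le1$ occurs.
\item The gauge cocycles are the families $e^{i\lambda t}W_R(1_{(0,t)}\ot\xi)$, with $\lambda\in\R$ and $\xi\in\kk$.
\end{itemize}
The algebra $Q_R$ is the tensor product of the factors belonging to $(0,t)$ and $(t,\infty)$. So $\alpha^{(R)}$ is pure and gauge generated.

\begin{prop}\label{cancel}
Let $\gamma$ and $\gamma'$ be gauge generated. If $\gamma\ot\pi^\rho$ and $\gamma'\ot\pi^{\rho'}$ are cocycle conjugate, then $\rho$ is conjugate to $\rho'$, and $\gamma,\gamma'$ have isomorphic semiflows.
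\end{prop}

\begin{proof}
The local algebras of $\gamma\ot\pi^\rho$ are $\A_\gamma(t)\ot P_{(0,t)}$. Let $w$ be a gauge cocycle, and cut $(0,t)$ into $2^m$ equal intervals $I_k$. The cocycle identity gives $w_t\in Q\ot\bigvee_kP_{I_k}$.

The space $L^2(\bigvee_kP_{I_k})$ lies in the Fock space over $L^2(X\times\bigcup_kI_k^2)$. These Fock spaces decrease to $\C\Omega$ as $m\to\infty$. So every slice $(f\ot\mathrm{id})(w_t)$, $f\in Q_*$, is a scalar, and $w_t\in Q\ot1$.

Thus the gauge cocycles up to time $t$ generate exactly $\A_\gamma(t)\ot1$. The relative commutant of this algebra in the local algebra is $1\ot P_{(0,t)}$. An isomorphism of semiflows therefore preserves both tensor factors. Now apply Theorem \ref{rigid}.
\end{proof}

The next theorem extends the classification of the $\alpha^{(R)}$ in \cite{MS2}. Its proof also gives another route to that result.

\begin{thm}\label{ccr}
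The semigroups $\alpha^{(R)}\ot\pi^\rho$ and $\alpha^{(R')}\ot\pi^{\rho'}$ are cocycle conjugate if and only if $R,R'$ are unitarily equivalent and $\rho,\rho'$ are conjugate.
\end{thm}

\begin{proof}
The conditions clearly imply conjugacy. For the converse, by Proposition \ref{cancel} it suffices to recover $R$ from the semiflow. An isomorphism $\phi$ of semiflows acts on gauge cocycles modulo scalars as an additive bijection $Z:\kk\to\kk'$. Taking commutators shows that $Z$ preserves $\im\ip\xi\eta$.

Put $q(\xi,\eta)=\re\ip\xi{R\eta}$. For $w_t=e^{i\lambda t}W_R(1_{(0,t)}\ot\xi)$ let
$$S_n(w)=\sum_{k=0}^{n-1}\alpha^{(R)}_{k/n}\big(|w_{1/n}-1|^2\big).$$
The summands commute and are independent in the quasi-free state. Each has mean $q(\xi,\xi)/n+O(n^{-2})$ and second moment $O(n^{-2})$. The state is faithful, so $(1+S_n(w))^{-1}\to(1+q(\xi,\xi))^{-1}$ strongly.

Since $\phi_1$ is normal and $\phi(S_n(w))=S_n(\phi(w))$, we get $q'(Z\xi,Z\xi)=q(\xi,\xi)$. So $Z$ is real linear and orthogonal for $q$ and $q'$. From $\im\ip\xi\eta=q(iR^{-1}\xi,\eta)$ we get $ZiR^{-1}=iR'^{-1}Z$. Squaring, and taking positive square roots with respect to $q$ and $q'$, gives $ZR^{-1}=R'^{-1}Z$. Hence $Z$ is complex linear. It is therefore unitary, and $ZR=R'Z$.
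\end{proof}

Give the set of \en-semigroups on $M$ the $\sigma$-algebra generated by the maps $\alpha\mapsto f(\alpha_t(x))$, for $t\ge0$, $x\in M$ and $f\in M_*$. We call its sets Borel, and we use the product $\sigma$-algebra for relations.

We need two facts about the Polish space of ergodic measure preserving transformations of $[0,1]$. Conjugacy on this space is not Borel \cite{FRW}. It is also not Borel reducible to isomorphism of countable structures \cite{FW}.

\begin{thm}\label{wild}
Let $M$ be a McDuff factor, for instance an injective factor not of type I. To each probability measure preserving flow $\rho$ one can assign an \en-semigroup $\alpha^\rho$ on $M$ so that
$$\alpha^\rho\text{ is cocycle conjugate to }\alpha^{\rho'}\iff\rho\text{ is conjugate to }\rho'.$$
Cocycle conjugacy of \en-semigroups on $M$ is not Borel, and it is not Borel reducible to isomorphism of countable structures. If $M$ is injective of type II$_1$, II$_\infty$ or III$_\lambda$ with $0<\lambda\le1$, all this holds within the class of pure \en-semigroups.
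\end{thm}

\begin{proof}
Write $M\cong Q\ot\hyp$, where $Q$ carries a gauge generated semigroup $\gamma$. In general take $Q=M$ and $\gamma=\mathrm{id}$. In the three special cases take $(Q,\gamma)$ to be $(\C,\mathrm{id})$, $(B(\Gamma),\theta)$ or $(Q_R,\alpha^{(R)})$ respectively. Put $\alpha^\rho=\gamma\ot\pi^\rho$. In the special cases this is pure, being a tensor product of pure semigroups. The displayed equivalence follows from Proposition \ref{cancel} and Theorem \ref{rigid}.

For an ergodic transformation $T$ of $[0,1]$, let $\rho^T$ be its suspension on $X=[0,1]\times[0,1)$ with constant roof $1$. The time one map is $T\times\mathrm{id}$. By uniqueness of the ergodic decomposition, $\rho^T$ and $\rho^{T'}$ are conjugate exactly when $T$ and $T'$ are.

The algebra $P$ does not depend on $T$, and for fixed $t$ the isometry $\Gamma(\sigma_t)$ is strongly continuous in $T$. So $T\mapsto f(\alpha_t^{\rho^T}(x))$ is continuous for $x$ in the algebraic tensor product $Q\odot P$. By Kaplansky's theorem it is Borel for every $x$. Thus $T\mapsto\alpha^{\rho^T}$ is a Borel reduction of conjugacy to cocycle conjugacy, and the two facts above apply.
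\end{proof}

\section{Semigroups of type EI on II$_1$ factors}

We now show that the flows $\pi^{(N,\tau)}$ account for the local structure of every semigroup of type EI. The link between additive and unitary cocycles in Step 2 below is familiar from \cite{HKK,MS1}. Step 3 is a L\'evy--It\^o decomposition by means of a Hilbert algebra. A free analogue of it is in \cite{Ya}.

\begin{thm}\label{structure}
Let $\alpha$ be of type EI on a II$_1$ factor $M$. Then the restriction of $\alpha$ to $M_\alpha$ is conjugate to a Poisson flow $\pi^{(N,\tau)}$, by an isomorphism carrying $\A_\alpha(t)$ onto $P_{(0,t)}$.
\end{thm}

\begin{proof}
\emph{Step 1: a Fock space model.} By Lemma \ref{split} each $\A_\alpha(t)$ is a factor, and hence so is $M_\alpha$. By the same lemma and (A1), we may identify $L^2(\A_\alpha(t))$ with $\Gamma_t$ and $L^2(M_\alpha)$ with $\Gamma$. The identification sends $\Omega$ to the vacuum, and
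$$a\alpha_t(b)\Omega=a\Omega\ot b\Omega\in\Gamma_t\ot\Gamma\qquad(a\in\A_\alpha(t),\ b\in M_\alpha).$$
So $\A_\alpha(t)$ acts on the first tensor factor, $\alpha_t=\theta_t$ on $M_\alpha$, and $J=J|_{\Gamma_t}\ot J$.

Fix a conjugation $j_0$ on $\kk$ and let $C=\Gamma(1\ot j_0)$. Then $JC\,\theta_t(JC)^*$ is a gauge cocycle for $\theta$ which fixes $\Omega$. By (A2), $J=\Gamma(1\ot j)$ for some conjugation $j$ on $\kk$.

Every gauge cocycle for $\alpha$ is one for $\theta$. Let $G$ be the set of pairs $g=(\xi_g,V_g)$ such that $U_t(g)=U_t(\xi_g,V_g)$ lies in $\A_\alpha(t)$ for all $t$. It is a group, with
$$\xi_{gh}=\xi_g+V_g\xi_h,\qquad V_{gh}=V_gV_h,\qquad U_t(g)^*=U_t(g^{-1}).$$
From $JU_t(g)\Omega=U_t(g)^*\Omega$ we get $j\xi_g=\xi_{g^{-1}}$. Right multiplication by $U_t(h)$ is therefore
$$JU_t(h)^*J=U_t(\xi_h,V_h'),\qquad\text{where } V_h'=jV_h^*j.$$
Computing $U_t(g)U_t(h)\Omega$ by left and by right multiplication gives
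\begin{equation}\label{leftright}
(V_g-1)\xi_h=(V_h'-1)\xi_g\qquad(g,h\in G).
\end{equation}

\emph{Step 2: the $\xi_g$ are total in $\kk$, and the $U_s(g)$ with $s\le t$ generate $\A_\alpha(t)$.} Let $\eta=j\eta\in\kk$. The one-particle vector $1_{(0,t)}\ot\eta$ is a self-adjoint operator $b_t$ affiliated with $\A_\alpha(t)$, and $b_{s+t}=b_s+\alpha_s(b_t)$. The two summands are affiliated with commuting algebras, and $t\mapsto b_t$ is continuous in $L^2$. So $(e^{irb_t})_{t\ge0}$ is a gauge cocycle for every $r\in\R$.

The one-particle component of $r^{-1}e^{irb_1}\Omega$ is thus a multiple of some $1_{(0,1)}\ot\xi_g$. As $r\to0$ it tends to $1_{(0,1)}\ot i\eta$. Hence the $\xi_g$ are total.

Products of the unitaries $\alpha_s(U_r(g))=U_s(g)^*U_{s+r}(g)$ over consecutive intervals, applied to $\Omega$, give nonzero multiples of $\varepsilon(f)$ for all step functions $f$ on $(0,t)$ with values in $\{\xi_g\}$. These vectors are total in $\Gamma_t$ (cf.\ \cite{Sk}). Indeed, weak limits of rapidly oscillating step functions give all step functions with values in the convex hull of $\{\xi_g\}$, which contains $0$. Analyticity in the coefficients then gives all step functions with values in the linear span. This proves the second claim.

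\emph{Step 3: a Hilbert algebra.} Let $\mathfrak A$ be the linear span of the $\xi_g$. For $a=\sum c_g\xi_g$ put $m(a)=\sum c_g(V_g-1)$. This is well defined, because $m(a)\xi_h=(V_h'-1)a$ by \eqref{leftright}. Define a product by $ab=m(a)b$, so that
$$\xi_g\xi_h=\xi_{gh}-\xi_g-\xi_h\in\mathfrak A.$$
Checking on generators, we find
$$m(ab)=m(a)m(b),\qquad m(ja)=m(a)^*,\qquad j(ab)=(jb)(ja).$$
So $\mathfrak A$, with involution $j$, is a Hilbert algebra provided that $\mathfrak A^2$ is total.

The space $(\mathfrak A^2)^\perp$ is $j$-invariant and consists of the vectors fixed by every $V_g$. Let $\eta=j\eta$ belong to it, and form $b_t$ as in Step 2. Then $V_g'\eta=\eta$ as well. So left and right multiplication by $U_s(g)$ agree on the vector $b_s$, since both give $W(1_{(0,s)}\ot\xi_g)(1_{(0,s)}\ot\eta)$.

For $s\le t$ it follows that $U_s(g)$ commutes with $b_t=b_s+\alpha_s(b_{t-s})$. By Step 2, $b_t$ is central for the factor $\A_\alpha(t)$, so it is a scalar. It is orthogonal to $\Omega$, so $\eta=0$. Thus $\mathfrak A^2$ is total.

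\emph{Step 4: identification.} By the theory of Hilbert algebras \cite[Part I, Chapters 5 and 6]{Di}, $N=m(\mathfrak A)''$ has a faithful normal semifinite trace $\tau$ such that $a\mapsto m(a)$ identifies $\kk$ with $L^2(N,\tau)$ as a left $N$-module. Then $V_g\in G(N)$ and $\xi_g=V_g-1$.

Put $L=L^\infty(\R_+)\ot N$. We have $U_t(g)=\Lambda(u)$, where $u\in G(L)$ equals $V_g$ on $(0,t)$ and $1$ afterwards. By Step 2, $\A_\alpha(t)\subseteq P_{(0,t)}$. The two algebras have the same $L^2$-space, so they are equal, and $M_\alpha=P(L)$.

Since $M_\alpha$ is a factor, $L$ is properly infinite by Lemma \ref{commutant}, and hence so is $N$. Finally $\alpha|_{M_\alpha}$ and $\pi^{(N,\tau)}$ are both the restriction of $\theta$.
\end{proof}

\section{Classification on the hyperfinite II$_1$ factor}

In general $M_\alpha\ne M$, as one sees by tensoring a Poisson flow with a group of automorphisms. We show that on $\hyp$ this can always be corrected by a cocycle. The argument is modelled on the use of Rohlin towers for automorphisms and flows \cite{Co1,Ki,MT}. The recent classification of flows on $\hyp$ in \cite{HM} is not needed, because the Poisson structure supplies the towers explicitly.

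Throughout this section $\alpha$ is of type EI on $M=\hyp$, and $\omega$ is a free ultrafilter on $\mathbb N$. We identify $M_\alpha$ with $P(L)$, where $L=L^\infty(\R_+)\ot N$, by Theorem \ref{structure}.

Choose mutually orthogonal projections $e_n\in N$ of the same trace $c\in(0,\infty)$. Let $D=P(L^\infty(\R_+),c\,ds)$, and let $\delta_t$ be the endomorphism of $D$ induced by the shift. The algebra $D$ is abelian by \eqref{rel}, so we view its elements as random variables. The maps $f\mapsto f\ot e_n$ induce trace preserving embeddings $\iota_n:D\to M_\alpha$ with $\alpha_t\iota_n=\iota_n\delta_t$.

\begin{lem}\label{clock}
{\rm(i)} For each $y\in D$, the sequence $(\iota_n(y))$ is central in $M$.

{\rm(ii)} Given $\ell,T,\eta>0$, there is a unitary $z\in D$ with $\|\delta_t(z)-e^{-2\pi it/\ell}z\|_2<\eta$ for $0\le t\le T$.
\end{lem}

\begin{proof}
(i) By $\|\cdot\|_2$-density we may take $y=\Lambda(u)$ with $u-1$ supported in a bounded interval $(0,s)$. Then $\iota_n(y)=\Lambda(u_n)$, where $u_n=1+(u-1)\ot e_n$.

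Since $e_n\to0$ strongly, $\|u_nv-vu_n\|_2\to0$ for every $v\in G(L)$. The norms $\|u_n-1\|_2$ are constant, so \eqref{rel} gives $\|[\Lambda(u_n),\Lambda(v)]\|_2\to0$. Thus the sequence is central in $M_\alpha$. It also lies in $\A_\alpha(s)$, and $M=\A_\alpha(s)\ot\alpha_s(M)$. So it is central in $M$.

(ii) Let $Z_m\in L^2(D)$ be the one-particle vector $(cm\ell)^{-1/2}e^{2\pi is/\ell}1_{(0,m\ell)}(s)$. Then
$$\|\delta_t(Z_m)-e^{-2\pi it/\ell}Z_m\|_2^2\le\frac{2t}{m\ell}.$$
Also $Z_m=m^{-1/2}\sum_{k<m}\delta_{k\ell}(Z_1)$ is a normalised sum of independent, identically distributed, centred variables of variance $1$. By the central limit theorem, $\limsup_m\mathbb P(|Z_m|\le r)\to0$ as $r\to0$.

Put $z=Z_m/|Z_m|$, with $z=1$ where $Z_m=0$. For $t\le T$,
$$\|\delta_t(z)-e^{-2\pi it/\ell}z\|_2^2\le4\,\mathbb P(|Z_m|\le r)+\frac{8T}{r^2m\ell}.$$
Choose first $r$ and then $m$.
\end{proof}

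For a finite dimensional unital subfactor $B\subseteq M$, let $X_B$ be the set of unitaries $w\in M$ with $w^*Bw\subseteq M_\alpha$. The next lemma is a standard consequence of the fact that, in a II$_1$ factor, unital systems of matrix units of the same size are unitarily conjugate.

\begin{lem}\label{matrix}
{\rm(i)} $X_B$ is nonempty. Any two of its points are joined in $X_B$ by a path of length at most $2\pi$ in the operator norm.

{\rm(ii)} If $w_m\in M$ are unitaries with $d(w_m^*bw_m,M_\alpha)\to0$ for all $b\in B$, then $d(w_m,X_B)\to0$.
\end{lem}

\begin{proof}
(i) The II$_1$ factor $M_\alpha$ contains a copy of $B$, so there is some $w\in X_B$. Any other point of $X_B$ has the form $e^{ih}we^{ik}$, with self-adjoint $h\in B'\cap M$ and $k\in M_\alpha$ of norm at most $\pi$. Use the path $e^{irh}we^{irk}$, $0\le r\le1$.

(ii) The unitary $(w_m)\in M^\omega$ moves $B$ into the II$_1$ factor $M_\alpha^\omega$. So it equals $awy$, for unitaries $a\in B'\cap M^\omega=(B'\cap M)^\omega$ and $y\in M_\alpha^\omega$. Lifting $a$ and $y$ to sequences of unitaries gives $\lim_\omega d(w_m,X_B)=0$. This holds for every $\omega$.
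\end{proof}

\begin{lem}\label{loop}
Let $F\subset M$ be a finite set of contractions and let $\epsilon,\ell>0$. There is a $\|\cdot\|_2$-continuous map $\Phi$ from $\R/\ell\Z$ to the unitary group of $M$ such that, for all $s$, all $t\geq 0$ and all $x\in F$,
$$\|\alpha_t(\Phi(s))-\Phi(s+t)\|\le\frac{3\pi t}{\ell},\qquad d\big(\Phi(s)^*x\Phi(s),M_\alpha\big)\le3\epsilon.$$
\end{lem}

\begin{proof}
Take increasing finite dimensional subfactors $B_m$ with dense union in $M$. Put $C_m(s)=\A_\alpha(s)\vee\alpha_s(B_m)$. By Lemma \ref{split}, $\bigcup_mC_m(s)$ is dense in $M$ for each $s$. Since $\alpha_s(w)$ commutes with $\A_\alpha(s)$, we have
\begin{equation}\label{move}
\alpha_s(w)^*C_m(s)\alpha_s(w)\subseteq M_\alpha\qquad(w\in X_{B_m}).
\end{equation}

For each $x\in M$, the set of $s$ with $d(x,C_m(s))<\epsilon$ is open. Indeed, an element $\sum_ia_i\alpha_{s_0}(b_i)$ of $C_m(s_0)$ is the $\|\cdot\|_2$-limit as $s\to s_0$ of $\sum_iE_{\A_\alpha(s)}(a_i)\alpha_s(b_i)$. This holds because $E_{\A_\alpha(s)}$ acts on $L^2(M_\alpha)$ as $\Gamma(1_{(0,s)})$. By compactness there is $m_0$ such that
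\begin{equation}\label{dini}
d(x,C_{m_0}(s))<\epsilon\qquad(x\in F,\ 0\le s\le\ell).
\end{equation}

Put $B=B_{m_0}$ and choose $w_m\in X_{B_m}$. By \eqref{move} and density, $d(\alpha_\ell(w_m)^*b\alpha_\ell(w_m),M_\alpha)\to0$ for every $b\in M$. By Lemma \ref{matrix}(ii), there are $m\ge m_0$ and $w'\in X_B$ with $\|\alpha_\ell(w_m)-w'\|_2<\epsilon$.

Write $w'=\alpha_\ell(w_m)e^{ih}$ with $h=h^*$ and $\|h\|\le\pi$. The path $\alpha_\ell(w_m)e^{irh}$, $0\le r\le1$, stays within $\epsilon$ of $w'$ in $\|\cdot\|_2$. Continue it inside $X_B$ from $w'$ to $w_m$. After reparametrising we have a path of unitaries $w(s)$, $0\le s\le\ell$, such that
$$w(0)=\alpha_\ell(w(\ell)),\qquad\|w(s)-w(s')\|\le\frac{3\pi|s-s'|}{\ell},\qquad d(w(s),X_B)<\epsilon.$$

Define $\Phi(s)=\alpha_s(w(s))$ for $0\le s\le\ell$. Then $\Phi(0)=\Phi(\ell)$. For $s+t\le\ell$,
$$\alpha_t(\Phi(s))-\Phi(s+t)=\alpha_{s+t}\big(w(s)-w(s+t)\big).$$
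This gives the first estimate in that range, and the general case follows by cutting $[s,s+t]$ at the multiples of $\ell$. The second estimate follows from \eqref{move}, \eqref{dini} and $d(w(s),X_B)<\epsilon$.
\end{proof}

\begin{prop}\label{invariant}
Let $F\subset M$ be a finite set of contractions and let $\epsilon,T>0$. There is a unitary $v\in M$ with
$$\sup_{0\le t\le T}\|\alpha_t(v)-v\|_2<7\epsilon,\qquad d(v^*xv,M_\alpha)<4\epsilon\quad(x\in F).$$
\end{prop}

\begin{proof}
Choose $\ell>3\pi T/\epsilon$ and take $\Phi$ from Lemma \ref{loop}. Then take $z=e^{2\pi ih/\ell}$ from Lemma \ref{clock}(ii), where $h$ is a random variable with values in $\R/\ell\Z$. Let $V=\Phi(h)$, a unitary in $M\ot D$.

We have $(\alpha_t\ot\delta_t)(V)=\alpha_t(\Phi(\delta_th))$. For $t\le T$ this is within $\epsilon$ of $\Phi(\delta_th+t)$ in norm. If $\eta$ is small enough, uniform continuity of $\Phi$ gives $\|\Phi(\delta_th+t)-\Phi(h)\|_2<\epsilon$ for all $t\le T$. So
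\begin{equation}\label{V}
\sup_{t\le T}\|(\alpha_t\ot\delta_t)(V)-V\|_2\le2\epsilon,\qquad d\big(V^*(x\ot1)V,\,M_\alpha\ot D\big)\le3\epsilon\quad(x\in F).
\end{equation}

We now transfer $V$ to $M$. On the algebraic tensor product put $\Psi_n(x\ot y)=x\iota_n(y)$. By Lemma \ref{clock}(i), and since $M$ is a factor, $(\Psi_n)$ extends to a trace preserving embedding $\Psi:M\ot D\to M^\omega$. It is the identity on $M$ and maps $M_\alpha\ot D$ into $M_\alpha^\omega$. Lift $\Psi(V)$ to a sequence of unitaries $v_n$. By \eqref{V}, $\lim_\omega d(v_n^*xv_n,M_\alpha)\le3\epsilon$ for $x\in F$.

Choose $Y=\sum_ix_i\ot y_i$ with $\|Y-V\|_2<\epsilon$, so that $\lim_\omega\|v_n-\Psi_n(Y)\|_2<\epsilon$. Since $\alpha_t\Psi_n(Y)=\sum_i\alpha_t(x_i)\iota_n(\delta_ty_i)$, the functions
$$t\mapsto\|\alpha_t(\Psi_n(Y))-\Psi_n(Y)\|_2$$
are equicontinuous. They therefore converge along $\omega$, uniformly on $[0,T]$, to the function $\|(\alpha_t\ot\delta_t)(Y)-Y\|_2$, which is at most $4\epsilon$. Hence $\lim_\omega\sup_{t\le T}\|\alpha_t(v_n)-v_n\|_2\le6\epsilon$, and some $v_n$ has the required properties.
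\end{proof}

\begin{thm}\label{classification}
Every \en-semigroup of type EI on $\hyp$ is cocycle conjugate to a Poisson flow $\pi^{(N,\tau)}$, where $N\neq 0$ is properly infinite and injective and $\tau$ is a faithful normal semifinite trace. Every such pair $(N,\tau)$ occurs, and it is unique up to trace preserving isomorphism.
\end{thm}

\begin{proof}
Existence and uniqueness are given by Proposition \ref{flows} and Theorem \ref{rigid}. For the first assertion we construct an $\alpha$-cocycle $u$ such that $\beta=\Ad u\circ\alpha$ satisfies $M_\beta=M$. Then $\beta$ is conjugate to $\alpha|_{M_\alpha}$ by Lemma \ref{semiflow}, and hence to some $\pi^{(N,\tau)}$ by Theorem \ref{structure}. Here $N$ is injective by Proposition \ref{flows}.

Let $(x_i)$ be $\|\cdot\|_2$-dense in the unit ball of $M$. We construct $\alpha$-cocycles $u^n$ and times $T_n$, starting from $u^0=1$ and $T_0=1$, so that $\alpha^n=\Ad u^n\circ\alpha$ is conjugate to $\alpha$.

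Given $u^{n-1}$ and $T_{n-1}$, apply Proposition \ref{invariant} to $\alpha^{n-1}$. This gives a unitary $v$ with
$$\sup_{t\le T_{n-1}}\|\alpha^{n-1}_t(v)-v\|_2<2^{-n},\qquad d(v^*x_iv,M_{\alpha^{n-1}})<2^{-n}\quad(i\le n).$$
Put $u^n_t=v\alpha^{n-1}_t(v^*)u^{n-1}_t$. Then $\alpha^n=\Ad v\circ\alpha^{n-1}\circ\Ad v^*$, so $M_{\alpha^n}=vM_{\alpha^{n-1}}v^*$. Since $\A_{\alpha^n}(t)=u^n_t\A_\alpha(t)(u^n_t)^*$, we can choose $T_n\ge T_{n-1}+1$ with
$$d\big(x_i,\,u^n_{T_n}\A_\alpha(T_n)(u^n_{T_n})^*\big)<2^{-n}\qquad(i\le n).$$

By construction $\|u^n_t-u^{n-1}_t\|_2<2^{-n}$ for $t\le T_{n-1}$. So $u^n$ converges in $\|\cdot\|_2$, locally uniformly in $t$, to an $\alpha$-cocycle $u$. Moreover $\|u_{T_n}-u^n_{T_n}\|_2\le2^{-n}$. Hence $d(x_i,\A_\beta(T_n))\le3\cdot2^{-n}$ for $i\le n$, and $M_\beta=M$.
\end{proof}

\begin{rems}
{\rm(1)} The invariant can be listed explicitly. By \cite{Co2},
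$$N\cong\big(L^\infty(X)\ot B(\ell^2)\big)\oplus\big(L^\infty(Y)\ot\hyp\ot B(\ell^2)\big).$$
On the first summand $\tau=\mu\ot\Tr$ for a unique $\sigma$-finite measure $\mu$. On the second summand all the traces are conjugate, because $\hyp\ot B(\ell^2)$ has a trace scaling flow. So a class of type EI on $\hyp$ amounts to a $\sigma$-finite measure space $(X,\mu)$ and an abelian algebra $L^\infty(Y)$, not both zero, each taken up to isomorphism.

In particular the pairs $(B(\ell^2),c\Tr)$, $c>0$, give a continuum of classes. They all have the CCR flow of infinite index as canonical extension, so neither the coupling index nor the super product system of \cite{MS1} separates them.

{\rm(2)} For any factor $Q$, the semigroup $\mathrm{id}_Q\ot\pi^{(N,\tau)}$ is canonically extendable and has the same semiflow as $\pi^{(N,\tau)}$. By Theorem \ref{rigid}, every McDuff factor therefore carries a continuum of extendable classes.

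{\rm(3)} Let $\gamma$ be any continuous one-parameter automorphism group of $\hyp$, and let $N$ be injective. Then $\gamma\ot\pi^{(N,\tau)}$ is of type EI and has the same semiflow as $\pi^{(N,\tau)}$. By Theorems \ref{classification} and \ref{rigid}, the two are cocycle conjugate.

{\rm(4)} Our examples on type III$_0$ factors are not pure. We do not know whether a II$_1$ factor admits an extendable \en-semigroup which is not of type EI.
\end{rems}

\end{document}
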